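\documentclass[pra,twocolumn,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Trimer crystal of constrained dipolar bosons in coupled one-dimensional optical lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a chain of hardcore bosons coupled to a chain of three-body constrained bosons by an attractive rung interaction $V$. Cluster mean-field theory predicts a trimer superfluid at small hopping $t$ and weak on-site repulsion $U$. We prove that for $0\le U<|V|/2$ and sufficiently small $t/|V|$, all but a fraction $O(t/|V|)$ of this region is an insulating trimer crystal. The crystal has a charge gap, long-range order of period two and exponentially decaying trimer correlations, although there is no interaction along the chains. We obtain its boundaries through third order in $t$, together with the asymptotically exact equation of state of the two narrow trimer liquids that remain. We also determine the leading-order phase boundaries at larger $U$.
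\end{abstract}

\maketitle

\section{Introduction}

Ultracold atoms in optical lattices allow one to assemble composite particles and to study the phases they form. Dipolar gases are well suited to this purpose, since particles in neighboring chains can bind without tunneling between them. Two such chains support a pair superfluid (PSF) next to the Mott insulator (MI)~\cite{arguelles}. Strong three-body loss provides further control by limiting the occupation of a site to two~\cite{daley}.

Singh \emph{et al.}~\cite{singh} combined these ingredients in a ladder with hardcore bosons (HCBs) on one leg and three-body constrained bosons (TCBs) on the other. Their cluster mean-field theory (CMFT) gave a trimer superfluid (TSF), made of bound states of one HCB and two TCBs. At strong attraction this phase covers all densities between the vacuum and the saturated state.

Work on related systems shows that composite particles can also crystallize. Second-order perturbation theory gives density waves of composite fermions in Bose-Fermi mixtures~\cite{lewenstein}. Trimer crystals have been discussed for mass-imbalanced fermions~\cite{roux} and for polar molecules in coupled wires~\cite{dalmonte}, and intralayer repulsion orders multimers in multilayer lattices~\cite{bandyopadhyay}. Closest to our problem, Safavi-Naini \emph{et al.}~\cite{safavi} found by bosonization and simulation that attraction alone produces a checkerboard solid in three or more tubes of HCBs. These results are approximate or numerical. Rigorous theories of order selected by virtual hopping have been developed for low-temperature phases in two or more dimensions~\cite{dff,ku}. We know of no such result for the constrained ladder.

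In this paper we prove that, at strong coupling, most of the region assigned to the TSF is a trimer crystal (TC), and we locate its boundaries. The proof applies to the full ladder Hamiltonian at fixed small hopping and arbitrarily large size. It uses the spacings between HCBs as variables and works at constant pressure, as Takahashi did for classical fluids~\cite{takahashi}. In these variables the two crystal patterns become a single product state, whose stability follows from a theorem of Yarotsky~\cite{yarotsky}.

Section~\ref{sec:model} introduces the model and the method. Section~\ref{sec:results} contains the results and their proofs, and Sec.~\ref{sec:conc} concludes.

\section{Model and method}
\label{sec:model}

On a ring of $L$ rungs the Hamiltonian of Ref.~\cite{singh} is
\begin{align}
H={}&-t\sum_i(a_i^\dagger a_{i+1}+b_i^\dagger b_{i+1}+{\rm H.c.})-v\sum_i n_i^an_i^b\nonumber\\
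&+\frac U2\sum_i n_i^b(n_i^b-1)-\mu\sum_i(n_i^a+n_i^b),
\label{eq:H}
\end{align}
where $t>0$, $v=|V|$, $n_i^a\le1$ and $n_i^b\le2$. The density is $\rho=(N_a+N_b)/2L$. The hopping elements are nonpositive and connect all configurations with given $(N_a,N_b)$. By the Perron-Frobenius theorem, the lowest state in each such sector is unique and translation invariant.

We denote the rung states $(n^a,n^b)$ by $0=(0,0)$, $T=(1,2)$, $A=(1,0)$, $B=(0,1)$, $D=(0,2)$ and $P=(1,1)$. We call $0$ and $T$ \emph{intact} and the other four \emph{broken}. The on-site energy of a trimer is $E_T=-h$, where
\begin{equation}
h=3\mu+2v-U .
\end{equation}
At $h=0$ the broken rungs have $E_A=E_B=(2v-U)/3$, $E_D=(4v+U)/3$ and $E_P=(v-2U)/3$. Except in the last subsection we take $0\le U<v/2$ and $h=O(t^2)$, so that each broken rung costs at least a constant $c>0$.

In estimates we set $v=1$. Constants $C$ are independent of $t$, $\mu$ and the system size, and $\pm X\le Y$ means $-Y\le X\le Y$.

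\emph{Local rotation.} We use a local Schrieffer-Wolff transformation, in the spirit of Ref.~\cite{dff}, chosen to have strictly finite range. Only four hops can act on two intact rungs. They are $T0\to DA$, with amplitude $-t$ and energy cost $2v$, then $T0\to PB$, with amplitude $-\sqrt2t$ and cost $v-U$, and the two mirror images. Define
\begin{align}
S_1&=\frac{t}{2v}\sum_i\big(\ket{DA}\bra{T0}-{\rm H.c.}\big)_{i,i+1},\nonumber\\
S_2&=\frac{\sqrt2\,t}{v-U}\sum_i\big(\ket{PB}\bra{T0}-{\rm H.c.}\big)_{i,i+1},
\end{align}
let $S_3,S_4$ be their mirror images, and put $W=e^{S_1}e^{S_2}e^{S_3}e^{S_4}$. In each $S_k$ the states appearing on the left rung differ from those on the right rung. Adjacent terms therefore multiply to zero, and all terms commute. Thus $W$ is translation invariant, conserves $N_a$ and $N_b$, and spreads a bond operator over at most ten rungs.

We call a local, number-conserving Hermitian operator $R$ \emph{admissible} if
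\begin{equation}
\|R\|\le Ct,\quad \|R\Pi\|\le Ct^2,\quad \|\Pi R\Pi\|\le Ct^4,
\label{eq:adm}
\end{equation}
where $\Pi$ projects on the states in which its whole support is intact. For any $\eta>0$ and small $t$, the Cauchy-Schwarz inequality then gives
\begin{equation}
\pm R\le\eta(1-\Pi)+C_\eta t^4 .
\label{eq:form}
\end{equation}
We claim the exact identity
\begin{align}
W^\dagger HW={}&\sum_iE_i-g\sum_i(n^a_i-n^a_{i+1})^2+\sum_iR_i\nonumber\\
&-J\sum_i\big(\ket{T0}\bra{0T}+{\rm H.c.}\big)_{i,i+1}.
\label{eq:rot}
\end{align}
Here $E_i$ is the on-site energy, the $R_i$ are translates of an admissible operator on ten rungs, and
\begin{equation}
g=\frac{t^2}{2v}+\frac{2t^2}{v-U},\qquad J=\frac{2t^3(2v-U)}{v(v-U)^2}.
\label{eq:gJ}
\end{equation}

To prove this, expand each rotated local term to third order in $t$. The remainders are $O(t^4)$ and hence admissible. The terms of order $n$ are nested commutators of $n$ operators, each of which moves one atom across one bond. At first order the four hops above and their reverses cancel. The remaining hops annihilate intact bonds and are admissible.

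Between intact configurations, the net number of atoms crossing any bond is a multiple of three. A second-order term can therefore connect intact configurations only by moving one atom back and forth. A third-order term can do so only by moving one trimer across one bond. All other contributions at these orders have $\Pi R\Pi=0$ and are admissible.

The surviving terms involve a single bond. Their coefficients are thus fixed by the even and odd levels $-g\mp J+O(t^4)$ of one trimer on two rungs. Second-order perturbation theory gives $g$. At third order the hopping sequences $abb$, $bba$ and $bab$ each have amplitude $-2t^3$, with denominators $2v(v-U)$, $2v(v-U)$ and $(v-U)^2$. Their sum is $-J$. Writing the diagonal term as $-g(n_i^a-n_{i+1}^a)^2$ on broken rungs as well makes only an admissible change. This proves Eq.~(\ref{eq:rot}).

\emph{Stability theorem.} Consider a translation-invariant Hamiltonian $K=\sum_j(u_j+\psi_j)$ on a ring, whose sites may be infinite dimensional. Let the on-site operator $u_j$ annihilate one state and be at least $\Delta>0$ on its complement. Let $\psi_j$ act on $r$ consecutive sites, and let $\bar u_j$ be the sum of $u$ over these sites. Theorems 1 and 2 of Ref.~\cite{yarotsky}, with the remark following the latter, give two statements.

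(Y1) There are $\alpha_1,\beta_1,\gamma>0$, depending only on $r$, such that $\pm\psi_j\le\alpha_1\bar u_j+\beta_1\Delta$ implies a nondegenerate ground state with a gap of at least $\gamma\Delta$. (The uniformity of $\gamma$ is read off from the proof, whose cluster bounds involve only these constants.)

(Y2) For each $\alpha<1$ there is $\beta_2(\alpha,r)>0$ with the following property. Suppose that $\psi_j=\psi_j'+\psi_j''$, that $\pm\sum_{j\in I}\psi_j'\le\alpha\sum_ju_j$ for every set of sites $I$, and that $\|\psi_j''\|\le\beta_2\Delta$. Then the ground state is nondegenerate.

\section{Results and Discussion}
\label{sec:results}

We first check Eq.~(\ref{eq:gJ}) against a known case. For a fermion bound to two unconstrained bosons, Eq.~(3) of Ref.~\cite{lewenstein} gives the nearest-neighbor interaction $2g-12t^2/U$ in our notation. The last term comes from virtual triple occupation and makes the interaction attractive for $U<v/2$. The three-body constraint removes it, leaving the repulsion $2g$ of Eq.~(\ref{eq:rot}). This repulsion is of second order, whereas trimers move only at third order.

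\subsubsection{\bf TCBs with $U<|V|/2$}

Our main result is the following. \emph{Fix $0\le U<v/2$ and $\epsilon>0$. There is $t_0>0$ such that for $0<t<t_0$,}
\begin{equation}
|3\mu+2v-U|\le2g-(4+\epsilon)J,
\label{eq:window}
\end{equation}
\emph{and all sufficiently large even $L$, the Hamiltonian (\ref{eq:H}) has these properties.}

(i) \emph{The ground state has exactly $N_a=L/2$ and $N_b=L$, so that $\rho=3/4$. Every state with other particle numbers lies higher by at least $\epsilon J/4$.}

(ii) \emph{The order parameter $m=(2/L)\sum_i(-1)^in_i^a$ satisfies $\av{m^2}\ge1-Ct$.}

(iii) \emph{The trimer correlation $C_{TSF}=\av{a_i^\dagger(b_i^\dagger)^2a_jb_j^2}$ decays exponentially with distance, uniformly in $L$. So do the pair and single-particle correlations.}

We prove this in six steps, allowing constants to depend on $\epsilon$. We then show that the window (\ref{eq:window}) is sharp.

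\emph{Step 1: Cells at constant pressure.} Fix $N_a=N\ge N_0$, where $N_0$ is a large constant, and cut the ring just to the left of each HCB. Cell $j$ consists of the rung of HCB $j$ and the following rungs up to the next HCB. Its state specifies its length $s_j\ge1$ and the TCB numbers on its rungs.

A ring configuration with one marked HCB is, up to translation, a sequence of $N$ cells with $\sum_js_j=L$. Translation-invariant wave functions therefore correspond, up to overall normalization, to wave functions of the cells that are invariant under cyclic shifts.

We now let the lengths vary freely, so that the cells form a tensor product and $\hat L=\sum_js_j$ is a conserved operator. Define
\begin{equation}
K_N(p)=W^\dagger HW+p(\hat L-2N)+(2g+h)N
\label{eq:K}
\end{equation}
for pressures $p_-\le p\le p_+$, where $p_-=(2+\epsilon/4)J$ and $p_+=2g-p_-$. Let $\delta_N(p)$ be its lowest eigenvalue.

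The first two terms of Eq.~(\ref{eq:rot}) and the last two terms of Eq.~(\ref{eq:K}) add up to $\sum_ju_j$, with
\begin{equation}
u_j=2g\,\delta_{s_j,1}+p(s_j-2)+\sum_{{\rm broken}\ i\in j}(E_i+hn_i^a).
\end{equation}
This operator vanishes only on the cell $T0$. On all other cells it is at least $\Delta=\min(p,2g-p)\ge p_-$. We write $\Omega$ for any product of cells $T0$.

The trimer hopping acts on two neighboring cells. We label intact cells by their lengths. On them the hopping is
\begin{equation}
\kappa_j=-J\sum_{s,s'\ge1}\big(\ket{s+1,s'}\bra{s,s'+1}+{\rm H.c.}\big).
\end{equation}

Next we assign each $R_i$ to the last HCB $j$ lying strictly to the left of its support. Since $R_i$ does not move that HCB, it acts only on the cells $j,\dots,j+10$ and conserves their total length. If the support contains no HCB, it acts within cell $j$ alone. We collect in $\chi_j$ the terms of this last kind in cells longer than a constant $s_0\ge2$, to be fixed in Step 3.

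In any configuration only a bounded number of other terms is assigned to $j$. We collect them in $\phi_j$, together with the trimer hopping between cells that are not both intact. Then $\phi_j$ is admissible, with $\Pi$ now referring to whole cells. We have arrived at
\begin{equation}
K_N=\sum_j(u_j+\psi_j),\qquad \psi_j=\kappa_j+\chi_j+\phi_j .
\end{equation}

\emph{Step 2: Local bounds.} We apply Eq.~(\ref{eq:form}) to $\phi_j$ and to each of the at most $s_j$ terms in $\chi_j$. For $s_j\ge3$ we have $t^4s_j\le3t^4u_j/p\le Ctu_j$. Hence, for any $\eta>0$ and small $t$,
\begin{equation}
\pm\chi_j\le\eta u_j,\qquad \pm\phi_j\le\eta\bar u_j+C_\eta t^4 .
\label{eq:chi}
\end{equation}
Split $\kappa_j=\kappa_j^0+\kappa_j'$, where $\kappa_j^0$ couples the lengths $(2,2)$ to $(1,3)$ and $(3,1)$. The latter states have energy $2g$, and $J^2/g=O(t^4)$. Therefore $\pm\kappa_j^0\le\eta(u_j+u_{j+1})+C_\eta t^4$.

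In $\kappa_j'$ we bound each coupling $J(\ket x\bra y+{\rm H.c.})$ by $J(\ket x\bra x+\ket y\bra y)$. Every state has at most two couplings. All states involved have energy at least $2\Delta$, except possibly $(2,1)$, $(2,3)$ and their mirror images. The state $(2,1)$ has only one coupling. The state $(2,3)$ has two, but one leads to $(1,4)$, whose energy exceeds $2g$. For that coupling we use the weight $J\sqrt t$ on $(2,3)$ and $J/\sqrt t\ll g$ on $(1,4)$. Since $\Delta\ge(2+\epsilon/4)J$, we obtain
\begin{equation}
\pm\kappa_j'\le\frac{\alpha_0}2(u_j+u_{j+1}),
\label{eq:kappa}
\end{equation}
with $\alpha_0<1$ depending only on $\epsilon$.

These bounds give $K_N\ge\frac12(1-\alpha_0)\sum_ju_j-CNt^4$, while the trial state $\Omega$ gives $\delta_N\le CNt^4$. In a ground state averaged over cyclic shifts, and for all our pressures, we thus have
\begin{equation}
\av{u_j}\le Ct^4,\qquad \pm\psi_j\le C\bar u_j+Ct^4 .
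\label{eq:small}
\end{equation}
Inserting a cell $T0$ into this state gives a trial state for $N+1$ cells. Tracing out a cell gives one for $N-1$ cells. In either case only a bounded number of terms change, and each has expectation $O(t^4)$ by Eq.~(\ref{eq:small}). Hence
\begin{equation}
|\delta_{N+1}(p)-\delta_N(p)|\le Ct^4 .
\label{eq:lip}
\end{equation}

\emph{Step 3: The ground state of the cells.} At $p=g$ we have $\Delta=g$ and $\pm\psi_j\le2\eta\bar u_j+C_\eta t^3$. Since $t^3/g\to0$, statement (Y1) applies. It continues to apply when all $\psi_j$ are scaled down to zero. By continuity the ground state $\Phi_N$ has the quantum numbers of $\Omega$: it is cyclically invariant, with $\hat L=N_b=2N$. Its gap is at least $\gamma g$.

To reach the pressures $p_\pm$ we need (Y2). This requires removing the couplings of $\Omega$ to other states up to $O(t^4)$, which we do by a further local rotation.

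Suppose that the Hamiltonian contains terms $\xi_j=\ket{w_j}\bra\Omega+{\rm H.c.}$ on $r$ cells, with $w_j\perp\Omega$. The generator
\begin{equation}
\sigma_j=\ket\Omega\bra{\bar u_j^{-1}w_j}-{\rm H.c.}
\end{equation}
obeys $[\sum_lu_l,\sigma_j]=-\xi_j$. For $N$ divisible by $r$ we apply the gates $e^{\sigma_j}$ in $r$ layers of disjoint gates. This replaces the $\xi_j$ by local terms of norm $O(\|\sigma\|\|w\|)$. Any other bounded local term $X$ changes by a local term of norm $O(\|\sigma\|\|X\|)$. We use this operation three times.

(a) Take $\xi_j=\kappa_j^0$, so that $\|w\|=O(t^3)$ and $\|\sigma\|=O(t)$. The residual terms and the change in $\kappa_j'$ are $O(t^4)$, and we absorb them in $\phi_j$. The gates commute with the projector on the intact states of each cell, so the rotated $\phi_j$ are still admissible.

(b) Take $w_j=(1-\Pi)\phi_j\Omega$. Since $\bar u_j$ is of order one or larger on broken states, both $\|w\|$ and $\|\sigma\|$ are $O(t^2)$. The operator $\phi_j-\xi_j$ is admissible, and $\|(\phi_j-\xi_j)\Omega\|=O(t^4)$. The rotation changes it by $O(t^3)$. By Eq.~(\ref{eq:adm}), its intact block changes only by $O(t^4)$. After absorbing the other changes, which are $O(t^4)$, the new $\phi_j$ are admissible and satisfy $\|\phi_j\Omega\|=O(t^3)$.

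(c) Repeat (b). Now $\|w\|$ and $\|\sigma\|$ are $O(t^3)$, and we obtain admissible $\phi_j$ with $\|\phi_j\Omega\|=O(t^4)$.

All ranges are bounded independently of $t$ and $s_0$. The generators conserve length, so they involve only cells of bounded length. We choose $s_0$ above this bound, and then the $\chi_j$ commute with all gates. The rotated Hamiltonian has a fixed period $\ell$, and for $N$ divisible by $\ell$ we treat $\ell$ cells as one site.

Let $Q=1-\ket\Omega\bra\Omega$ on the support of $\phi_j$. Then
\begin{equation}
\|\phi_j-Q\phi_jQ\|=O(t^4)\ll\Delta .
\end{equation}
Since $Q\le\bar u_j/\Delta$, Eq.~(\ref{eq:chi}) gives $\pm Q\phi_jQ\le(\eta+C_\eta t)\bar u_j$. Together with Eq.~(\ref{eq:kappa}), this shows that the terms $\kappa_j'+\chi_j+Q\phi_jQ$ satisfy the relative bound in (Y2) with $\alpha=(1+\alpha_0)/2$.

The ground state of $K_N(p)$ is therefore nondegenerate throughout $[p_-,p_+]$. Because $p$ multiplies a conserved quantity, the ground state could change only at a level crossing. It remains $\Phi_N$, and
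\begin{equation}
\delta_N(p)=\delta_N(g)\quad\text{for $N$ divisible by $\ell$}.
\label{eq:flat}
\end{equation}

\emph{Step 4: The charge gap.} We return to a ring of fixed even length $L$. The state $\Phi_{L/2}$ gives an eigenstate of $H$ with energy
\begin{equation}
\mathcal E_0=\delta_{L/2}(g)-(2g+h)L/2 .
\end{equation}
The lowest state of every sector is translation invariant, and so gives an eigenvector of $K_N$. It follows that $\mathcal E_0$ is the lowest energy with $N_a=L/2$. States with $N_a=L/2$ and $N_b\ne L$ lie higher by at least $\gamma g$.

Now let $N=L/2+q$ with $q\ne0$. Equations (\ref{eq:lip}) and (\ref{eq:flat}) give $\delta_N(p)\ge\delta_{L/2}(g)-Ct^4|q|$. By Eq.~(\ref{eq:K}), the energies in such a sector obey
\begin{equation}
\mathcal E-\mathcal E_0\ge q(2p-2g-h)-Ct^4|q| .
\end{equation}
Choosing $p=p_+$ for $q>0$ and $p=p_-$ for $q<0$, we find
\begin{equation}
\mathcal E-\mathcal E_0\ge|q|\big[2g-|h|-(4+\epsilon/2)J-Ct^4\big].
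\end{equation}
This is at least $\epsilon J/4$ in the window (\ref{eq:window}).

For $N<N_0$, Eqs.~(\ref{eq:form}) and (\ref{eq:rot}) give $\mathcal E\ge-CN_0t^2-Ct^4L$. For large $L$ this lies far above $\mathcal E_0\le-2JL+Ct^4L$. This proves (i).

\emph{Step 5: Long-range order.} Set $p=g$ and $N=L/2$, and let $x_j$ be the position of HCB $j$. Consider the unitary operator
\begin{equation}
Z=(-1)^{x_l-x_j}=(-1)^{s_j+\dots+s_{l-1}} .
\end{equation}
It commutes with every $u_k$. It also commutes with every $\psi_k$ lying wholly inside or outside the string, because $\psi_k$ conserves length. At most twenty terms remain, and for these $Z\psi_kZ$ obeys the same bound (\ref{eq:small}) as $\psi_k$. The gap above $\Phi_N$ therefore gives
\begin{equation}
\gamma g\,(1-\av Z^2)\le\av{ZK_NZ}-\delta_N\le Ct^4 .
\end{equation}
Thus $|\av Z|\ge1-Ct^2$ for strings of any length.

Adding one cell to the string changes $\av Z$ by at most $2\av{u_l}/g\le Ct^2$, so $\av Z$ cannot change sign. Since $m^2=N^{-2}\sum_{j,l}(-1)^{x_l-x_j}$, we have $\av{m^2}\ge1-Ct^2$ in $\Phi_N$. Finally $\|W^\dagger mW-m\|\le Ct$, which proves (ii).

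\emph{Step 6: Absence of superfluid correlations.} We follow Hastings and Koma~\cite{hk}. Let $X$ and $Y$ act on rungs a distance $d$ apart and change $(N_a,N_b)$ by opposite nonzero amounts. By (i), the function $F(\tau)=\av{[X(\tau),Y]}$ contains only frequencies $|\omega|\ge\omega_0=\epsilon J/4$. The two operator orderings contribute frequencies of opposite sign, and $\av{XY}=\av{YX}$. Hence
\begin{equation}
\frac i{2\pi}\int\frac{d\tau}\tau e^{-\theta\tau^2}F(\tau)=\av{XY}+O(e^{-\omega_0^2/4\theta}).
\end{equation}
The Lieb-Robinson bound~\cite{lr,hk} gives $|F(\tau)|\le Ce^{-d}(e^{c_1|\tau|}-1)$ for some constant $c_1$. We use it for $|\tau|\le d/2c_1$, use $|F|\le C$ elsewhere, and choose $\theta=c_1\omega_0/d$. All contributions then decay exponentially in $d$, which proves (iii).

\emph{The trimer liquids.} We now determine the density outside the window. Apart from the $R_i$, the Hamiltonian (\ref{eq:rot}) leaves each broken rung unchanged. Replacing such a rung by an empty one gains at least $c$, which outweighs the $O(\eta+t^2)$ cost from Eq.~(\ref{eq:form}) and from the neighboring bonds. The ground-state energy per rung, $e$, therefore agrees up to $O(t^4)$ with that of the XXZ chain
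\begin{equation}
H_T=-J\sum_i(T_i^\dagger T_{i+1}+{\rm H.c.})+2gM-JxN_a .
\end{equation}
Here $T_i^\dagger=\ket T\bra0_i$, $M$ counts adjacent pairs of trimers, and $x=(2g+h)/J$. We let $t\to0$ at fixed $x$.

Restricting $H_T$ to $M=0$ gives a gas of hard rods and an upper bound on $e$. For the lower bound, drop every hop across a bond that has a trimer on an outer neighboring rung. By the Cauchy-Schwarz inequality this costs at most $gM+CJ^2L/g$. Trimers with a neighbor are then frozen. Deleting them costs at most $2J|x|M\le gM$ and leaves a state of hard rods. The two bounds agree up to $O(t^4)$.

Removing one empty site per rod maps rods of density $\nu$ to free fermions of density $\nu/(1-\nu)$~\cite{gomez}. Thus, for $L\to\infty$,
\begin{equation}
\frac eJ=\min_{0\le\nu\le\frac12}\Big[-\frac2\pi(1-\nu)\sin\frac{\pi\nu}{1-\nu}-x\nu\Big]+O(t).
\end{equation}
Since $e$ is concave in $x$, its derivative also converges. With $k=\pi\nu/(1-\nu)\in[0,\pi]$, the limiting equation of state is
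\begin{equation}
\rho=\frac{3k}{2(\pi+k)},\qquad x=\frac2\pi\big[\sin k-(\pi+k)\cos k\big].
\label{eq:eos}
\end{equation}
The density rises continuously from $0$ at $x=-2$ to $3/4$ at $x=4$. Exchanging trimers and empty rungs in $H_T$ gives the upper branch through $h\to-h$ and $\rho\to3/2-\rho$.

The limiting density is below $3/4$ for every $x<4$, so the window (\ref{eq:window}) is sharp. The boundaries of the TC are
\begin{equation}
\mu_\pm=\frac{U-2v}3\pm\frac{2g-4J}3+o(t^3).
\label{eq:edges}
\end{equation}
For $U=0$ they become
\begin{equation}
\mu_\pm=-\frac{2v}3\pm\Big(\frac{5t^2}{3v}-\frac{16t^3}{3v^2}\Big)+o(t^3).
\end{equation}

Each trimer liquid has width $2J$ in $\mu$. The crystal takes the fraction $(g-2J)/(g+J)+o(t)$ of the interval between the vacuum and saturation. At $U=0$ and $t/v=0.03$, a value used in Ref.~\cite{singh}, this expression gives 86\%. That number is an extrapolation, since we have not computed $t_0$. The three-rung cluster of Ref.~\cite{singh} is incommensurate with a pattern of period two, which presumably explains why the crystal was missed.

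Although we do not prove it, Luttinger liquid theory further limits the range of superfluidity. Hard rods have the Luttinger parameter $K_L=(1-\nu)^2$~\cite{gomez}. Trimer and density correlations decay with exponents $1/(2K_L)$ and $2K_L$. On the lower branch the former then dominate only for $\nu<1-1/\sqrt2$.

\subsubsection{\bf TCBs with $U\gtrsim|V|/2$}

Energy bounds of the same kind give the rest of the strong-coupling diagram to leading order. Near $U=v/2$ we write $U=v/2+\lambda t$ and $\mu=-v/2+yt$. The low rung states are now $0$, $P$ and $T$, with $E_P=-2yt$ and $E_T-E_P=(\lambda-y)t$. The Cauchy-Schwarz bound shows that projecting on these states changes $e$ by $O(t^2)$.

The only surviving hop is $PT\leftrightarrow TP$, with amplitude $-2t$. Empty rungs are static, as in the Falicov-Kimball model, where segregation is known to occur~\cite{flu}. Each occupied segment is a free-fermion chain, with bulk energy $tf$ per rung, where
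\begin{equation}
f=-2y+\frac1\pi\int_0^\pi dk\,\min(0,\lambda-y-4\cos k).
\end{equation}
A finite segment cannot have lower energy per rung, because copies of it form a trial state for the infinite chain. Hence $e=t\min(0,f)+O(t^2)$.

The limiting density jumps where $f=0$. For $-6<\lambda<4$ this line is
\begin{equation}
y=\frac2\pi(k\cos k-\sin k),\qquad \lambda=y+4\cos k,
\end{equation}
with $0<k<\pi$. Across it the vacuum gives way to a state with a full HCB leg and $\rho=1+k/2\pi$. This accounts for the direct vacuum-to-superfluid transition seen in Ref.~\cite{singh}. At $t/v=0.03$ our formula gives $0.32<U/v<0.62$, compared with about $0.4$--$0.6$ in CMFT. The argument resolves $\mu$ on the scale $t$ and does not exclude finer structure within the jump.

For fixed $U>v/2$ and $\mu=-v/2+O(t^2)$, the low states are $0$ and $P$. The derivation of Eq.~(\ref{eq:rot}) carries over if one rotates first the even and then the odd bonds. The bonds $P0$ and $0P$ both couple to $AB$ and $BA$, with amplitude $-t$ and cost $v$. The bond $PP$ couples to $AT$ and $TA$, with amplitude $-\sqrt2t$ and cost $U$.

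The result is an XXZ chain of the type found in Ref.~\cite{lewenstein}, with pair hopping $2t^2/v$ and interaction $4t^2(1/v-1/U)$. Its anisotropy $1-v/U$ lies between $-1$ and $1$, where the exact solution has no intermediate plateau~\cite{yang}. At this order pairs therefore do not crystallize. The one-pair and one-hole energies place the PSF at
\begin{equation}
-\frac{4t^2}v<\mu+\frac v2<4t^2\Big(\frac1v-\frac1U\Big),
\end{equation}
between the vacuum and the MI.

\section{Conclusions}
\label{sec:conc}

We have proved that the ladder of two- and three-body constrained bosons has a trimer crystal at $\rho=3/4$ for every $0\le U<|V|/2$ and sufficiently small hopping. The crystal is incompressible, has long-range density order and has only short-range superfluid correlations. It replaces all but a vanishing fraction of the trimer superfluid predicted by CMFT in this limit. Its boundaries are given by Eq.~(\ref{eq:edges}), and the adjacent liquids obey Eq.~(\ref{eq:eos}).

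The proof gives no numerical value for the largest allowed $t/|V|$, and the melting of the crystal at intermediate coupling remains open. At temperatures well below $t^2/|V|$, site-resolved imaging should reveal the crystal as an alternation of full and empty rungs.

\end{document}
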